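\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amscd}
\usepackage[OT2,T1]{fontenc}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\cha}{\operatorname{char}}
\newcommand{\s}{^{\mathrm{sep}}}
\newcommand{\wh}{\widehat}
\newcommand{\mX}{{\wh X}}
\newcommand{\oC}{\overline{C}}
\newcommand{\zmod}[2]{{\Z/{#1}\Z({#2})}}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\title{A short proof of local-global principles for Galois cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
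This paper gives a short proof of the local-global principles of Harbater,
Hartmann and Krashen for $H^n(F,\Z/m\Z(n-1))$, $n>1$, where $F$ is a
one-variable function field over a complete discretely valued field. We
recover in full both their principle for points and their principle for
discrete valuations. In place of patching or \'etale hypercohomology, we
decompose a single Galois module into local pieces. In place of the Gersten
conjecture, we use classical Weierstrass preparation. Like the earlier
proofs, ours uses the Bloch-Kato conjecture.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%

In this paper we reprove the local-global principles of \cite{HHK14} for
function fields of curves over complete discretely valued fields, by a direct
argument in Galois cohomology.

The model for such results is the Albert-Brauer-Hasse-Noether theorem, by
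which a Brauer class over a global field is determined by its images over the
completions. Kato \cite{Kato} identified the groups $H^n(F,\zmod m{n-1})$,
where $\zmod mr=\mu_m^{\otimes r}$, as the setting for analogs in higher
dimension, and he treated $n=3$ for two-dimensional global fields. For curves
over an arbitrary complete discretely valued field, Harbater, Hartmann and
Krashen \cite{HHK14} proved two principles in every degree $n>1$. One is
indexed by the points on the closed fiber of a model, and the other, in equal
characteristic, by discrete valuations. Their proof builds a Mayer-Vietoris
sequence from patching over fields and a Weierstrass theorem for patches.

Hu \cite{Hu17} found a second proof of the principle for valuations, on models
whose closed fiber has simple normal crossings. It also covers henselian base
rings and fraction fields of two-dimensional henselian local rings. Drawing on
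an idea of Saito, he replaces patching by proper base change and
hypercohomology with supports for a complex $i^*Rj_*\zmod m{n-1}$ on the
closed fiber. Both proofs of the principle for valuations depend on Panin's
theorem \cite{Panin} on the Gersten conjecture. Sakagaito \cite{Sak} later
derived the necessary case of that conjecture from Gabber's absolute purity
theorem, and so extended the principle to mixed characteristic.

\subsection{Results}

Let $T$ be a complete discrete valuation ring, $K$ its fraction field and $k$
its residue field. Let $\mX$ be a normal integral flat projective $T$-curve,
with function field $F$ and closed fiber $X$. Fix $n>1$. The coefficients $A$
will be of one of two types:
\begin{itemize}
\item[(i)] $A=\zmod mr$, where $\cha(k)\nmid m$, and either $r=n-1$ or
$[F(\mu_m):F]$ is prime to~$m$;
\item[(ii)] $A=\Gm$, where $\cha(k)=0$ and $K$ contains all roots of unity.
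\end{itemize}
For $P\in X$, write $F_P$ for the fraction field of
$\wh{\mathcal O}_{\mX,P}$. Write $\Omega_\mX$ for the set of valuations of $F$
given by codimension one points of $\mX$, and $F_v$ for the completion at $v$.

\begin{thm*}[\ref{points}]
For $A$ of type {\rm(i)} or {\rm(ii)}, a class in $H^n(F,A)$ is zero if it
vanishes over $F_P$ for every point $P\in X$, closed or not.
\end{thm*}

\begin{thm*}[\ref{valuations}]
Let $\mX$ be regular and let $\cha(K)=\cha(k)$. For $A$ of type {\rm(i)} or
{\rm(ii)}, a class in $H^n(F,A)$ is zero if it vanishes over $F_v$ for every
$v\in\Omega_\mX$.
\end{thm*}

The first statement is \cite[Theorem~3.2.3]{HHK14}. The second is
\cite[Theorem~3.3.6]{HHK14}, together with the case of $\Gm$, which was raised
as a question in \cite[Remark~3.3.7]{HHK14}. It implies the principle for the
set of all discrete valuations of $F$.

\subsection{Methods and structure of the paper}

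The essential case is $A=\Z/m\Z$ with $\mu_m\subset F$. The components of $X$
define finitely many valuations of $F$. Let $S$ be the set of their extensions
to $F\s$, and let $\oC(S)$ be the Galois module of locally constant functions
$S\to\Z/m\Z$ modulo constants. The proof has three steps.
\begin{enumerate}
\item The classes in $H^n(F,\Z/m\Z)$ that vanish at these valuations form the
group $H^{n-1}(F,\oC(S))$. This is a general fact about finite sets of
valuations (Proposition~\ref{kernel}).
\item The module $\oC(S)$ is a direct sum of contributions from the closed
points of $X$ (Section~\ref{components}). The reason is that on a tree of
curves, a function on the set of components is given, up to a constant, by its
jumps at the intersection points, and loops can be unwound by extending $F$.
Together with (1), this gives the first theorem.
\item By Weierstrass preparation, every class over $\kappa((x,y))$ comes from
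the rational function field $\kappa((x))(y)$, where residues detect it up to a
constant (Proposition~\ref{power series}). This reduces the second theorem to
the first.
\end{enumerate}
Steps (1) and (3) do not involve curves and are carried out in
Section~\ref{fields}. Section~\ref{curves} contains step (2) and the two
theorems.

Beyond textbook algebra we use three results, each stated where it is needed:
the Bloch-Kato conjecture, Grothendieck's theorem on lifting finite \'etale
covers, and Artin approximation. The first and third are also used in
\cite{HHK14}. We need no patching, no cohomology of schemes above degree one,
no purity or Gersten theorem, and no resolution of singularities.

Several ideas come from earlier work. The combination of weak approximation
with Bloch-Kato in step (1) is that of \cite[Theorem~2.5.4 and
Lemma~3.1.4]{HHK14} and \cite[Lemma~2.1]{Hu17}. Step (2) plays the role of
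proper base change and the localization sequence in Hu's proof, which is the
closest to ours. The link between loops in the closed fiber and \'etale covers
is found in \cite{Saito} and \cite{HHK15}; compare also the van Kampen
theorems of \cite{HHKPS}. Passing from power series to polynomials as in
step (3) is a known device for quadratic forms (\cite{CDLR}, \cite{Hu12}).
Lemmas~\ref{coefficients} and~\ref{completion} are standard arguments, which
we include for completeness.

%%%%%%%%%%%%%%%%%%%
\section{Valuations and local-global principles for cohomology}\label{fields}
%%%%%%%%%%%%%%%%%%%

This section contains the parts of the proof that concern only fields. We
write $\Gal(E)$ for the absolute Galois group of a field $E$. Once $m$ is
fixed, we put $\Lambda=\Z/m\Z$ and $H^q(E)=H^q(E,\Lambda)$.

\subsection{Symbols and change of coefficients}

Suppose that $\cha(E)\nmid m$. A \emph{symbol} in $H^q(E,\zmod mq)$ is a cup
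product of $q$ elements of $H^1(E,\mu_m)=E^\times/E^{\times m}$. We use the
Bloch-Kato conjecture, proved by Voevodsky and Rost, in the following form.

\begin{thm}[\cite{Voe}, \cite{Wei}]\label{BK}
If $\cha(E)\nmid m$ and $q\ge1$, then $H^q(E,\zmod mq)$ is generated by
symbols.
\end{thm}

When $E$ contains a primitive $m$-th root of unity, we fix one and use it to
identify all the twists $\zmod mq$ with $\Lambda$, over $E$ and its
extensions. Then $H^q(E)$ is generated by symbols.

\begin{lem}\label{coefficients}
Let $(E_i)$ be a family of field extensions of $E$, let $n>1$, and let
$\Sha(A)$ be the kernel of $H^n(E,A)\to\prod_iH^n(E_i,A)$. Put
$A_m=\zmod m{n-1}$.
\begin{itemize}
\item[(a)] If $\cha(E)\nmid m$ and $\Sha(A_\ell)=0$ for all primes
$\ell\mid m$, then $\Sha(A_m)=0$.
\item[(b)] If $E$ has characteristic zero and contains all roots of unity, and
if $\Sha(A_m)=0$ for all $m$, then $\Sha(\Gm)=0$.
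\end{itemize}
\end{lem}

\begin{proof}
For $m=de$ there is an exact sequence $0\to A_e\to A_m\to A_d\to0$. Over any
extension $E'$ of $E$, the map $H^{n-1}(E',A_m)\to H^{n-1}(E',A_d)$ sends each
symbol to the symbol with the same entries. It is therefore onto, by
Theorem~\ref{BK}, and so
\[0\to H^n(E',A_e)\to H^n(E',A_m)\to H^n(E',A_d)\]
is exact. Hence $0\to\Sha(A_e)\to\Sha(A_m)\to\Sha(A_d)$ is exact, and (a)
follows by induction.

In (b), the multiplicative group of an algebraic closure of $E'$ is uniquely
divisible modulo torsion. As $n>1$, this gives
$H^n(E',\Gm)=\varinjlim_mH^n(E',\mu_m)$. Each inclusion $\mu_e\subseteq\mu_m$
is isomorphic to $A_e\subseteq A_m$, all these groups being constant and
cyclic. So the transition maps are injective by the sequence above, and
$\Sha(\Gm)$ is the union of the groups $\Sha(\mu_m)\cong\Sha(A_m)=0$.
\end{proof}

\subsection{The obstruction at finitely many valuations}

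For a profinite set $S$, let $C(S)$ be the group of locally constant functions
$S\to\Lambda$. If $S$ is non-empty, define $\oC(S)$ by the exact sequence
\begin{equation}\label{basic}
0\to\Lambda\to C(S)\to\oC(S)\to0,
\end{equation}
in which $\Lambda$ is embedded as the constant functions. If a profinite group
acts continuously on $S$, this is a sequence of discrete modules, and we write
$\delta$ for its coboundary map.

\begin{prop}\label{kernel}
Let $E$ be a field containing a primitive $m$-th root of unity. Let
$v_1,\dots,v_s$, with $s\ge1$, be inequivalent discrete valuations of $E$
whose residue characteristics do not divide $m$, and let $E_i$ be the
henselization at $v_i$. Let $S$ be the profinite set of all extensions of the
$v_i$ to $E\s$. Then for $n>1$ the following sequence is exact:
\[0\to H^{n-1}(E,\oC(S))\xrightarrow{\ \delta\ }H^n(E)\to
\prod_{i=1}^sH^n(E_i).\]
\end{prop}

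\begin{proof}
The group $\Gal(E)$ permutes the extensions of $v_i$ transitively, with
stabilizer $\Gal(E_i)$. By Shapiro's Lemma \cite[I.2.5]{Serre}, we have
$H^q(E,C(S))=\prod_iH^q(E_i)$, and the inclusion of the constants induces the
restriction map $H^q(E)\to\prod_iH^q(E_i)$. By the cohomology sequence of
\eqref{basic}, it suffices to show that this map is onto for $q=n-1\ge1$.

Given elements $a_i\in E_i^\times$, weak approximation provides
$a\in E^\times$ with $v_i(a/a_i-1)>0$ for all $i$. Then $a/a_i$ is an $m$-th
power in $E_i$, by Hensel's Lemma. Applying this to one entry at a time, we
see that every tuple of symbols in $\prod_iH^q(E_i)$ comes from a symbol over
$E$. These tuples generate the product, by Theorem~\ref{BK}.
\end{proof}

\subsection{Power series in two variables}

We recall some classical facts (see \cite[Part~I, Sections~7--9]{GMS}), for
fields that contain a primitive $m$-th root of unity. A discrete valuation $v$
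of $E$ with residue field $\kappa(v)$ of characteristic not dividing $m$ has a
\emph{residue} map $H^n(E)\to H^{n-1}(\kappa(v))$. This map is defined by
first passing to the completion, and it kills the symbols whose entries are
units at $v$. By Faddeev's theorem, a class over a rational function field
$K_0(y)$ comes from $H^n(K_0)$ if its residue at every monic irreducible
polynomial is zero. Finally, $H^n(K_0)\to H^n(K_0((y)))$ is injective.

\begin{prop}\label{power series}
Let $\kappa$ be a field containing a primitive $m$-th root of unity, let $E$
be the fraction field of $R=\kappa[[x,y]]$, and let $n\ge1$. Suppose that
$\alpha\in H^n(E)$ has residue zero at every height one prime of $R$, and
vanishes over the completion of $E$ at the prime $(y)$. Then $\alpha=0$.
\end{prop}

\begin{proof}
Put $O=\kappa[[x]]$ and $K_0=\kappa((x))$. A monic polynomial in $O[y]$ is
\emph{distinguished} if it is a power of $y$ modulo $x$. By Gauss's Lemma, its
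monic irreducible factors in $K_0[y]$ are again distinguished. The Weierstrass
preparation and division theorems \cite[VII.3.8]{Bou} say that every non-zero
element of $R$ has the form $x^auf$, with $u\in R^\times$ and $f$
distinguished, and that $O[y]/(f)=R/(f)$ for every distinguished $f$.

By Hensel's Lemma, $R^\times=\kappa^\times R^{\times m}$. Thus
$E^\times/E^{\times m}$ is generated by $K_0^\times$ and the irreducible
distinguished polynomials. By Theorem~\ref{BK}, $\alpha$ is a sum of symbols
with entries among these generators. The same sum defines a class
$\beta\in H^n(K_0(y))$ that maps to $\alpha$.

Let $f\in K_0[y]$ be monic and irreducible. If $f$ is not distinguished, then
all the entries are units at $f$, so $\beta$ has residue zero there. If $f$ is
distinguished, then $O[y]/(f)=R/(f)$ shows that $fR$ is a height one prime,
and that the discrete valuation rings $K_0[y]_{(f)}\subset R_{(f)}$ have the
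same uniformizer and residue field. So they have the same completion, and the
residue of $\beta$ at $f$ is that of $\alpha$, which is zero.

By Faddeev's theorem, $\beta$ comes from some $\beta_0\in H^n(K_0)$. The
common completion for $f=y$ is $K_0((y))$, and $\beta_0$ vanishes over it by
hypothesis. Hence $\beta_0=0$, and so $\alpha=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%
\section{Curves over a complete discrete valuation ring}\label{curves}
%%%%%%%%%%%%%%%%%%%

We return to the curve $\mX$ of the introduction, and let $t$ be a uniformizer
of $T$. We will apply Proposition~\ref{kernel} both to $F$ and to its
henselizations at the closed points of $X$. The resulting groups are compared
in Section~\ref{components}, and the two theorems are deduced in
Sections~\ref{points sect} and~\ref{valuations sect}.

\subsubsection*{Notation}
For $P\in X$, let $R_P\subseteq R_P^h\subseteq\wh R_P$ be the local ring of
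$\mX$ at $P$, its henselization and its completion. These are normal
Noetherian domains, as $\mX$ is normal and excellent. Their fraction fields
are $F\subseteq F_P^h\subseteq F_P$. The set of closed points of $X$ is
denoted by $X_{(0)}$.

The letter $L$ will range over the finite Galois extensions of $F$ in $F\s$.
Let $\mX_L$ be the normalization of $\mX$ in $L$, which is finite over $\mX$.
Its closed fiber $X_L$ has pure dimension one. Let $S_L$ be the set of generic
points of $X_L$. For a closed point $Q\in X_L$, let $S_L(Q)\subseteq S_L$
consist of those whose closure contains $Q$. The generic points of $X$ define
finitely many inequivalent discrete valuations of $F$, and $S_L$ is the set of
their extensions to $L$. Thus $S=\varprojlim S_L$ is the set of their
extensions to $F\s$.

\subsection{Functions on the components of the closed fiber}\label{components}

The global input to the proof is Grothendieck's lifting theorem
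\cite[IX, Th\'eor\`eme~1.10]{SGA1}: for a proper $T$-scheme, restriction to
the closed fiber is an equivalence between the categories of finite \'etale
covers. In particular $X_L$ is connected, since $\mX_L$ is.

\begin{lem}\label{jumps}
Restriction of functions induces an isomorphism of $\Gal(F)$-modules
\[\oC(S)\ \xrightarrow{\ \sim\ }\ \varinjlim_L\ \bigoplus_Q\oC(S_L(Q)),\]
where $Q$ runs over the closed points of $X_L$ and the transition maps are
given by pullback.
\end{lem}

\begin{proof}
Consider the sheaf $\mathcal C\colon U\mapsto C(S_L\cap U)$ for the Zariski
topology on $X_L$. It contains the constant sheaf $\Lambda$. Its stalk is
$\Lambda$ at a generic point, and $C(S_L(Q))$ at a closed point $Q$. So
$\mathcal C/\Lambda$ is supported at the finitely many closed points that lie
on more than one component, and its stalk at $Q$ is $\oC(S_L(Q))$. Since $X_L$
is connected, taking cohomology gives an exact sequence
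\[0\to\oC(S_L)\to\bigoplus_Q\oC(S_L(Q))\to H^1_{\rm Zar}(X_L,\Lambda).\]
These sequences are compatible with the Galois action and with pullback along
$X_{L'}\to X_L$ for $L\subseteq L'$. As $\oC(S)=\varinjlim\oC(S_L)$, it
remains to show that the last term vanishes in the limit.

An element of $H^1_{\rm Zar}(X_L,\Lambda)$ is the class of a Zariski locally
trivial $\Lambda$-torsor $Y\to X_L$. This is a finite \'etale cover, so it
lifts to a finite \'etale cover $\wh Y\to\mX_L$. Choose $L'\supseteq L$,
finite and Galois over $F$, such that the fiber of $\wh Y$ over the generic
point of $\mX_L$ has an $L'$-point. Since $\mX_{L'}$ is normal, this point
extends to a morphism $\mX_{L'}\to\wh Y$ over $\mX_L$. Hence the pullback of
$Y$ to $X_{L'}$ has a section, and is a trivial torsor.
\end{proof}

For each $P\in X_{(0)}$, choose a compatible system of points $P_L\in X_L$
over $P$. Let $D_{P,L}\subseteq\Gal(L/F)$ be the stabilizer of $P_L$, and put
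\[D_P=\varprojlim D_{P,L}\subseteq\Gal(F),\qquad
S(P)=\varprojlim S_L(P_L)\subseteq S.\]

\begin{prop}\label{sum}
For every $q\ge0$, restriction to the subgroups $D_P$ and the subsets $S(P)$
gives an isomorphism
\[H^q(F,\oC(S))\ \xrightarrow{\ \sim\ }
\bigoplus_{P\in X_{(0)}}H^q\bigl(D_P,\oC(S(P))\bigr).\]
\end{prop}

\begin{proof}
The group $\Gal(L/F)$ acts transitively on the points $Q\in X_L$ over a given
$P$. So the sum of the groups $\oC(S_L(Q))$ over these points is the module
induced from the $D_{P,L}$-module $\oC(S_L(P_L))$. By Shapiro's Lemma,
restriction and projection give an isomorphism
\[H^q\Bigl(\Gal(L/F),\bigoplus_Q\oC(S_L(Q))\Bigr)\ \xrightarrow{\ \sim\ }
\bigoplus_{P\in X_{(0)}}H^q\bigl(D_{P,L},\oC(S_L(P_L))\bigr).\]
These maps are compatible as $L$ grows, because the points $P_L$ are. Now pass
to the limit \cite[I.2.2, Proposition~8]{Serre} and apply Lemma~\ref{jumps}.
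\end{proof}

\subsection{Local-global principles with respect to points}\label{points sect}

We first check that Proposition~\ref{kernel} applies to the summands just
obtained.

\begin{lem}\label{branches}
Let $P\in X_{(0)}$. Then $D_P=\Gal(F_P^h)$, and $S(P)$ is the set of all
extensions to $F\s$ of a finite non-empty set of discrete valuations of
$F_P^h$ whose residue fields contain $k$.
\end{lem}

\begin{proof}
The ring $B=\varinjlim\mathcal O_{\mX_L,P_L}$ is the localization of the
integral closure of $R_P$ in $F\s$ at a maximal ideal, whose decomposition
group is $D_P$. By the usual construction of the henselization of a normal
local domain \cite[Chapter~X]{Ray}, we have $R_P^h=B^{D_P}$, the fixed field
of $D_P$ is $F_P^h$, and $B$ is the integral closure of $R_P^h$ in $F\s$.

The elements of $S(P)$ are the non-maximal primes of $B$ that contain $t$. By
integrality, these are exactly the primes over the non-maximal primes $\wp$ of
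$R_P^h$ that contain $t$. As $R_P^h$ is a normal Noetherian local domain of
dimension two, the primes $\wp$ are the minimal primes of $(t)$. They form a
finite non-empty set, and each defines a discrete valuation, whose extensions
to $F\s$ correspond to the primes of $B$ over $\wp$.
\end{proof}

Next we compare $F_P^h$ with $F_P$. Artin's Approximation Theorem
\cite[Theorem~1.10]{Artin} applies to the henselization at a prime of any
algebra of finite type over an excellent Dedekind domain, and so to $R_P^h$.
It says that a solution in $\wh R_P$ of a finite polynomial system over
$R_P^h$ can be approximated to any order by solutions in $R_P^h$. It is used
for a similar purpose in \cite[Proposition~3.2.2]{HHK14}.

\begin{lem}\label{completion}
For every $P\in X$, the map $H^n(F_P^h)\to H^n(F_P)$ is injective.
\end{lem}

\begin{proof}
Put $E=F_P^h$. Every finitely generated $E$-subalgebra $B\subseteq F_P$ admits
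an $E$-algebra map $B\to E$. Indeed, write its generators as $a_i/a_0$ with
$a_0,a_i\in\wh R_P$. Clearing denominators turns the defining relations into
homogeneous equations over $R_P^h$ in $a_0$ and the $a_i$. Now approximate by
a solution in $R_P^h$, closely enough that $a_0$ remains non-zero.

Let $\alpha\in H^n(E)$ vanish over $F_P$. It is inflated from a class
$\alpha_0\in H^n(\Gamma,\Lambda)$, where $\Gamma$ is the group of a finite
Galois extension $M/E$. There is then a finite Galois extension $N/F_P$
containing $M$, with group $G$, such that $\phi^*\alpha_0=0$ for the
restriction map $\phi\colon G\to\Gamma$. The $G$-Galois algebra $N$ and the
$G$-equivariant map $M\to N$ are defined over some $B$ as above. Specializing
along $B\to E$, we get a $G$-Galois algebra $N_0$ over $E$ and an equivariant
$E$-algebra map $M\to N_0$. Extend the inclusion $M\subset E\s$ to
$\iota\colon N_0\to E\s$. The rule $\sigma\iota=\iota\psi(\sigma)$ defines a
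continuous homomorphism $\psi\colon\Gal(E)\to G$, and $\phi\psi$ is the
projection onto $\Gamma$. Thus $\alpha=\psi^*\phi^*\alpha_0=0$.
\end{proof}

\begin{thm}\label{points}
Let $n>1$, and let $A$ be of type {\rm(i)} or {\rm(ii)}. Then the restriction
map
\[H^n(F,A)\to\prod_{P\in X}H^n(F_P,A)\]
is injective.
\end{thm}

\begin{proof}
Let $\alpha$ lie in the kernel. First suppose that $A$ is of type (i) and that
$F$ contains a primitive $m$-th root of unity, so that $A\cong\Lambda$. By
Lemma~\ref{completion}, $\alpha$ vanishes over $F_P^h$ for all $P\in X$. Using
this at the generic points of $X$, Proposition~\ref{kernel} gives
$\alpha=\delta\beta$ for some $\beta\in H^{n-1}(F,\oC(S))$. For each closed
point $P$, the naturality of \eqref{basic} gives a commutative square
\[\begin{CD}
H^{n-1}(F,\oC(S)) @>{\delta}>> H^n(F)\\
@VVV @VVV\\
H^{n-1}(D_P,\oC(S(P))) @>{\delta}>> H^n(F_P^h).
\end{CD}\]
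The bottom map is injective, by Lemma~\ref{branches} and
Proposition~\ref{kernel}. So $\beta$ is killed by the left vertical map for
every $P\in X_{(0)}$. By Proposition~\ref{sum}, $\beta=0$, and hence
$\alpha=0$.

Next suppose that $A=\zmod mr$ and that $F'=F(\mu_m)$ has degree prime to $m$
over $F$. The normalization $\mX'$ of $\mX$ in $F'$ is finite \'etale over
$\mX$, since $m$ is invertible in $T$. Each point $P'$ of its closed fiber
lies over some $P\in X$, and $F_P\subseteq F'_{P'}$. So $\alpha$ vanishes over
$F'$, by the first case applied to $\mX'$. Corestriction gives
$[F':F]\,\alpha=0$, and therefore $\alpha=0$.

The degree condition always holds when $m$ is prime. The remaining cases,
$A=\zmod m{n-1}$ and $A=\Gm$, now follow from Lemma~\ref{coefficients}.
\end{proof}

\subsection{Local-global principles with respect to discrete valuations}
\label{valuations sect}

It remains to apply Proposition~\ref{power series} at the closed points of a
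regular model.

\begin{thm}\label{valuations}
Let $\mX$ be regular and let $\cha(K)=\cha(k)$. Let $n>1$, and let $A$ be of
type {\rm(i)} or {\rm(ii)}. Then the restriction map
\[H^n(F,A)\to\prod_{v\in\Omega_\mX}H^n(F_v,A)\]
is injective.
\end{thm}

\begin{proof}
The \'etale cover $\mX'$ in the previous proof is regular, and its codimension
one points lie over those of $\mX$. So corestriction and
Lemma~\ref{coefficients} reduce us, as there, to the case that $A=\Lambda$ and
$F$ contains a primitive $m$-th root of unity.

Let $\alpha$ lie in the kernel. By Theorem~\ref{points}, it suffices to show
that $\alpha$ vanishes over $F_P$ for each $P\in X$. For a generic point of
$X$ this is part of the hypothesis. So let $P$ be closed, and choose a regular
system of parameters $x,y$ of $R_P$. By the Cohen structure theorem,
$\wh R_P=\kappa[[x,y]]$, where the residue field $\kappa$ contains a primitive
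$m$-th root of unity.

Let $\mathfrak p$ be a height one prime of $\wh R_P$. It does not contain both
$x$ and $y$, so $\mathfrak q=\mathfrak p\cap R_P$ has height at most one. If
$\mathfrak q=0$, then all elements of $F^\times$ are units at $\mathfrak p$.
Since $\alpha$ is a sum of symbols over $F$, its residue at $\mathfrak p$ is
zero. If $\mathfrak q\ne0$, as is the case for $\mathfrak p=(y)$, then
$\mathfrak q$ defines a valuation $v\in\Omega_\mX$. The completion of $F_P$ at
$\mathfrak p$ then contains $F_v$, so $\alpha$ vanishes over that completion,
and its residue is again zero. By Proposition~\ref{power series}, $\alpha$
vanishes over $F_P$.
\end{proof}

\begin{rem}
The completeness of $T$ was used only through its excellence and through the
lifting theorem. The latter holds over henselian local rings
\cite[Theorem~3.1]{Artin}. So both proofs apply unchanged when $T$ is an
excellent henselian discrete valuation ring.
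\end{rem}

\end{document}
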